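# A short proof of the Buan–Marsh denominator formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buan and Marsh determined the denominators of all cluster variables in a cluster algebra of affine type, with respect to an arbitrary initial cluster. We give a short direct proof. The exponent of an initial variable $x_R$ is read off from the Caldero–Chapoton formula in one fixed acyclic seed, by giving the variables of that seed the weights $-\underline{\dim}\,R$. The almost split sequence starting at $R$ then evaluates the result.

## 1. Introduction

Let $k$ be an algebraically closed field, $Q$ a finite acyclic quiver with vertices $1,\dots,n$, and $\mathcal C$ the cluster category of $kQ$. An object is *rigid* if it has no self-extensions, and *exceptional* if it is also indecomposable. By Caldero and Keller [CK], the exceptional objects $X$ of $\mathcal C$ index the cluster variables $x_X$ of the coefficient-free cluster algebra of $Q$.

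Fix a basic cluster-tilting object $T=T_1\oplus\dots\oplus T_n$ and put $y_i=x_{\tau T_i}$. Thus $(y_1,\dots,y_n)$ is an arbitrary cluster. For an exceptional module $R$ in a tube, the *wing* $\mathcal W_R$ consists of the subfactors of $R$ inside that tube.

**Theorem A** (Buan–Marsh [BM]). *Let $Q$ be an extended Dynkin quiver, and let $X$ be an exceptional object of $\mathcal C$ not isomorphic to any $\tau T_i$. Then in reduced form $x_X=f/\prod_i y_i^{d_i}$, where*

- *$d_i=\dim\operatorname{Hom}_{\mathcal C}(T_i,X)-1$ if $T_i$ and $X$ lie in a common tube of rank $t+1\ge 2$, the quasi-length of $T_i$ is $t$, and $X\notin\mathcal W_{\tau T_i}$;*
- *$d_i=\dim\operatorname{Hom}_{\mathcal C}(T_i,X)$ otherwise.*

### Previous work

Denominators are given by dimension vectors for acyclic initial seeds [CK, BMRT], and for all initial seeds in Dynkin type [CCS]. Buan, Marsh and Reiten [BMR] proved Theorem A when no $T_i$ has quasi-length $t$ in a tube of rank $t+1$. They used a criterion called exchange compatibility, which Dupont [Du] reproved with cluster characters. In types $\tilde A$ and $\tilde D$, denominators also have a description by intersection numbers of arcs [FST].

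The only complete proof of Theorem A that I know is the one in [BM]. It builds on [BMR] and follows denominators along specially constructed sequences of exchanges. These run inside wings, then out of the tubes, through the transjective component, and back into the tubes. Their construction uses Bongartz complements and theorems of Riedtmann–Schofield, Happel–Unger and Strauss.

More recently, Fei [F3] expressed the difference between dimension and denominator vectors as a "Hessian defect" for Jacobi-finite quivers with potential, and bounded this defect. After identifying cluster-tilted algebras with Jacobian algebras, his results should give another route to Theorem A over $\mathbb C$. They rest on mutation of quivers with potential, the theory of general presentations, and the positivity theorem.

### What is new

The contribution of this paper is a proof of the whole of Theorem A in four short lemmas. From cluster algebra theory it uses only the Laurent phenomenon and the Caldero–Keller theorem, both of which are already needed to state Theorem A. The rest is textbook representation theory and the basic description of $\mathcal C$.

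The proof uses no result of [BM] or [BMR]. It needs no exchange triangles, complements of tilting modules, potentials or positivity theorem. The only argument involving mutation is the short induction in Lemma 1.

The first three lemmas hold for every acyclic quiver. In Section 6 we note that they also prove a conjecture of [BMR].

Several ingredients have precedents, although all are proved here.

- Viewing denominators as values of a tropical point goes back to [FZ4, §7]; see also [CSL]. Lemma 1 is an elementary form of the invariance of toric valuations under mutation [GHK].
- Our weight vector corresponds to the Hessian vector of [F3] in an acyclic seed.
- The extremal submodule in Lemma 2 and inequality (4) below are familiar from the theory of tropical $F$-polynomials [F1, F2].
- For the acyclic seed itself, a direct computation of denominators from the Caldero–Chapoton formula is due to Hubery, as recorded in [CK].

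## 2. Standard facts

Modules are finite-dimensional representations of $Q$. (The opposite convention replaces $Q$ by $Q^{\mathrm{op}}$, which has the same clusters.) We write $S_a$ and $P_a$ for the simple and the indecomposable projective at $a$, and $D$ for $k$-duality. We write $\hom$, $\operatorname{ext}$ and $\operatorname{ext}_{\mathcal C}$ for the dimensions of $\operatorname{Hom}_{kQ}$, $\operatorname{Ext}^1_{kQ}$ and $\operatorname{Ext}^1_{\mathcal C}$. The symbol $[R\cong X]$ is $1$ if $R\cong X$ and $0$ otherwise.

The Euler form $\langle M,N\rangle=\hom(M,N)-\operatorname{ext}(M,N)$ depends only on dimension vectors:
$$\langle e,f\rangle=\sum_j e_jf_j-\sum_{j\to l}e_jf_l .$$

**Cluster variables.** Every cluster variable is an integral Laurent polynomial in every cluster [FZ1, Theorem 3.1]. Put $x_{P_a[1]}=x_a$, and for a module $M$ of dimension vector $m$ put, following [CC],
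$$x_M=\sum_e\chi(\operatorname{Gr}_e M)\prod_j x_j^{-\langle e,S_j\rangle-\langle S_j,\,m-e\rangle}.\tag{1}$$
Here $\operatorname{Gr}_eM$ is the variety of submodules of dimension vector $e$, and $\chi$ is the étale Euler characteristic. The map $X\mapsto x_X$ is a bijection from exceptional objects to cluster variables, and it takes cluster-tilting objects to clusters [CK, Theorem 4].

**The cluster category** [BMRRT]. The indecomposables of $\mathcal C$ are the indecomposable modules and the shifted projectives $P_a[1]$. In $\mathcal C$ we have $\tau=[1]$. The function $\operatorname{ext}_{\mathcal C}$ is symmetric and vanishes on pairs of shifted projectives. For modules $M,N$,
$$\operatorname{ext}_{\mathcal C}(M,N)=\operatorname{ext}(M,N)+\operatorname{ext}(N,M),\qquad \operatorname{ext}_{\mathcal C}(P_a[1],M)=\dim M_a .$$

**Hereditary algebras** [ARS, Ri]. The functor $\operatorname{Ext}^1$ is right exact in each variable, quotients of injectives are injective, and exceptional modules have endomorphism ring $k$. An indecomposable non-injective module $R$ is the first term of an almost split sequence ending in $\tau^{-1}R$. The Auslander–Reiten formulas are
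$$D\operatorname{Hom}(N,\tau M)\cong\operatorname{Ext}^1(M,N)\cong D\operatorname{Hom}(\tau^{-1}N,M).\tag{2}$$

**Extended Dynkin quivers** [Ri]. The following facts are used only in Section 5.

**(T1)** Indecomposable modules are preprojective, regular or preinjective. There are no nonzero maps from a later class in this list to an earlier one, or between different tubes. Preprojective and preinjective indecomposables lie on no cycle of nonzero non-isomorphisms between indecomposables.

**(T2)** Kernels, images and cokernels of maps between regular modules are regular. A tube of rank $p$ has quasi-simples $L_j$ ($j\in\mathbb Z/p$), with $\tau L_j=L_{j-1}$. Its indecomposables are the modules $[a,b]$, $a\le b$, which are uniserial in the category of regular modules, with factors $L_a,\dots,L_b$ from socle to top. Such a module is exceptional exactly when its quasi-length $b-a+1$ is less than $p$. With the convention $[a+1,a]=0$, the almost split sequences are
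$$0\to[a,b]\to[a,b+1]\oplus[a+1,b]\to[a+1,b+1]\to0 .$$

**(T3)** The dimension vector of $[1,p]$ is the null root $\delta$. The number $\langle\delta,N\rangle$ is negative for nonzero preprojective $N$ and zero for regular $N$.

## 3. Weights

Let $\mathbb F=\mathbb Q(x_1,\dots,x_n)$ and $r\in\mathbb Z^n$. The substitution $x_j\mapsto s^{-r_j}x_j$ embeds $\mathbb F$ in the field $\mathbb F((s))$ of Laurent series. Write the image of $z\ne0$ as
$$\bar z\,s^{v_r(z)}+\text{higher powers of }s,\qquad \bar z\in\mathbb F^\times .$$
Then $v_r$ is a valuation with $v_r(x_j)=-r_j$, and $z\mapsto\bar z$ is multiplicative.

**Lemma 1.** *Let $(y_1,\dots,y_n)$ be a cluster with $v_r(y_i)=1$ and $v_r(y_j)=0$ for all $j\ne i$. If $z$ is a nonzero Laurent polynomial in this cluster, then $v_r(z)$ is the lowest exponent of $y_i$ in $z$.*

*Proof.* Let $u=(u_1,\dots,u_n)$ be a cluster such that $\bar u_1,\dots,\bar u_n$ generate the field $\mathbb F$, and hence are algebraically independent. For a nonzero Laurent polynomial $z=\sum c_\alpha u^\alpha$ we then have
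$$v_r(z)=\min_{c_\alpha\ne0}v_r(u^\alpha),\qquad \bar z=\sum_{\alpha\text{ attaining the minimum}}c_\alpha\bar u^\alpha,\tag{$*$}$$
because the last sum cannot vanish. So it suffices to show that every cluster has this generating property.

The cluster $(x_1,\dots,x_n)$ has it, since $\bar x_j=x_j$. Suppose $u$ has it, and mutate $u_l$ to $u_l'$. The product $u_lu_l'$ is a polynomial in the $u_j$ with $j\neq l$. By $(*)$, the product $\bar u_l\,\overline{u_l'}$ is a nonzero polynomial in the $\bar u_j$ with $j\ne l$. Hence replacing $\bar u_l$ by $\overline{u_l'}$ again gives generators of $\mathbb F$. ∎

**Lemma 2.** *For every module $M$,*
$$-v_r(x_M)=\max_{N\subseteq M}\varphi(N),\qquad\text{where}\quad\varphi(N)=-\langle N,r\rangle-\langle r,M/N\rangle$$
*and $N$ runs over the submodules of $M$.*

*Proof.* The monomial in (1) indexed by $e=\underline{\dim}\,N$ has valuation $-\varphi(N)$. So we only have to rule out cancellation.

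Since $\varphi(N+N')+\varphi(N\cap N')=\varphi(N)+\varphi(N')$, the submodules maximizing $\varphi$ are closed under intersection. Let $N_0$ be the smallest one. We show that its monomial has positive coefficient in $x_M$.

Suppose that $\operatorname{Gr}_eM\neq\emptyset$ and that $e$ gives the same monomial as $\underline{\dim}\,N_0$. Every $N\in\operatorname{Gr}_eM$ maximizes $\varphi$, so it contains $N_0$. Comparing exponents of $x_j$ shows that $f=e-\underline{\dim}\,N_0\geq 0$ satisfies
$$\sum_{l\to j}f_l=\sum_{j\to l}f_l\qquad\text{for every vertex }j.$$
Thus any arrow with both ends in the support of $f$ is followed by another such arrow. Since $Q$ is acyclic, there are no such arrows, and every module of dimension vector $f$ is semisimple. Therefore $\operatorname{Gr}_eM\cong\operatorname{Gr}_f(\operatorname{soc}(M/N_0))$ is a product of ordinary Grassmannians, and $\chi(\operatorname{Gr}_eM)>0$. ∎

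## 4. The almost split sequence

Let $R$ be an exceptional object of $\mathcal C$. Put $v_R=v_r$, where $r=\underline{\dim}\,R$ if $R$ is a module, and $r=-\underline{\dim}\,S_a$ if $R=P_a[1]$. For exceptional $X$, define the integer $\varepsilon(R,X)$ by
$$-v_R(x_X)=\operatorname{ext}_{\mathcal C}(R,X)-[R\cong X]-\varepsilon(R,X).\tag{3}$$

We need one observation. For modules $E$ and $N\subseteq M$,
$$\langle E,N\rangle\le\hom(E,N)\le\hom(E,M).\tag{4}$$
*If $E$ is rigid, equality holds throughout when $N$ is the trace of $E$ in $M$*, that is, the sum of the images of all maps $E\to M$. Indeed, in that case $\operatorname{Hom}(E,N)=\operatorname{Hom}(E,M)$, and $\operatorname{Ext}^1(E,N)=0$ because $N$ is a quotient of a direct sum of copies of $E$.

**Lemma 3.** *Let $R$ and $X$ be exceptional objects of $\mathcal C$.*

**(a)** *If $R$ or $X$ is a shifted projective, or $R$ is an injective module, then $\varepsilon(R,X)=0$.*

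**(b)** *Otherwise $X=M$ is a module, and there is an almost split sequence $0\to R\to E\to R'\to0$ with $R'=\tau^{-1}R$. In this case*
$$\varepsilon(R,M)=\hom(E,M)-\max_{N\subseteq M}\langle E,N\rangle .$$

**(c)** *In case (b), if $\operatorname{Ext}^1(R,R')=0$, then $\varepsilon(R,M)=0$.*

*Proof.* We begin with the main case.

(b) By (2), $\langle N,R\rangle=-\langle R',N\rangle$. Hence the function in Lemma 2 is
$$\varphi(N)=\langle R',N\rangle+\langle R,N\rangle-\langle R,M\rangle=\langle E,N\rangle-\langle R,M\rangle .$$
A map $R\to M$ extends to $E$ exactly when it is not an isomorphism. Therefore
$$\hom(E,M)=\hom(R',M)+\hom(R,M)-[R\cong M].$$
As $\hom(R',M)=\operatorname{ext}(M,R)$ by (2), this gives
$$\hom(E,M)-\langle R,M\rangle=\operatorname{ext}_{\mathcal C}(R,M)-[R\cong M].$$
Now (b) follows from Lemma 2 and (3).

(c) The space $\operatorname{Ext}^1(R',R)\cong D\operatorname{End}(R)$ is one-dimensional, so it is spanned by the almost split sequence. Since $R$ is rigid, applying $\operatorname{Hom}(-,R)$ to that sequence gives $\operatorname{Ext}^1(E,R)=0$. Also $R'$ is rigid, by (2). The long exact sequences now give
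$$\operatorname{Ext}^1(E,E)\cong\operatorname{Ext}^1(E,R')\cong\operatorname{Ext}^1(R,R')=0 .$$
So the bound (4) is attained, and $\varepsilon(R,M)=0$ by (b).

(a) If $X=P_a[1]$, then $-v_R(x_X)=r_a=\operatorname{ext}_{\mathcal C}(R,X)-[R\cong X]$. So let $X=M$ be a module, and use Lemma 2.

If $R=P_a[1]$, then
$$\varphi(N)=\dim M_a-\sum_{j\to a}\dim N_j-\sum_{a\to j}\dim(M/N)_j\le\dim M_a=\operatorname{ext}_{\mathcal C}(R,M).$$
Equality holds if we take $N_j=M_j$ when there is a path from $a$ to $j$, and $N_j=0$ otherwise.

If $R$ is injective, then
$$\varphi(N)=\operatorname{ext}(R,M/N)-\hom(R,M/N)-\hom(N,R)\le\operatorname{ext}(R,M)=\operatorname{ext}_{\mathcal C}(R,M).$$
When $\operatorname{Hom}(R,M)=0$, equality holds at $N=0$. Otherwise $M$ is an injective quotient of $R$, because a nonzero map from an injective to an indecomposable is onto. If $M\not\cong R$, the same fact gives $\operatorname{Hom}(M,R)=0$, and equality holds at $N=M$. If $M=R$, then $\varphi(N)=-\hom(R,R/N)-\hom(N,R)\le-1=\varphi(0)$. In each case $\varepsilon(R,M)=0$. ∎

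## 5. Proof of Theorem A

In this section $Q$ is extended Dynkin.

**Lemma 4.** *Let $R$ and $X$ be exceptional objects. If they lie in a common tube of rank $p$, the quasi-length of $R$ is $p-1$, and $X\notin\mathcal W_R$, then $\varepsilon(R,X)=1$ and $\operatorname{ext}_{\mathcal C}(R,X)\geq1$. In all other cases $\varepsilon(R,X)=0$.*

*Proof.* By Lemma 3 we may assume that $R$ is a non-injective module, that $X=M$ is a module, and that $\operatorname{Ext}^1(R,R')\cong D\operatorname{Hom}(R',\tau R)$ is nonzero. (These assumptions hold in the first case of the lemma, since for $R=[1,p-1]$ the quasi-simple $L_p=L_0$ is both a quotient of $R'$ and a submodule of $\tau R$.)

The almost split sequences give a path from $\tau R$ through $R$ to $R'$, so $R$ lies on a cycle. By (T1), $R$ is regular, say $R=[1,t]$ in a tube of rank $p>t$. The regular top $L_{t+1}$ of $R'=[2,t+1]$ must be a factor of $\tau R=[0,t-1]$, which forces $t=p-1$. Thus
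$$R=[1,p-1],\qquad R'=[2,p],\qquad E=A\oplus B,$$
where $A=[1,p]$ has dimension vector $\delta$, and $B=[2,p-1]$ is rigid (possibly zero).

Suppose first that $M$ is not in this tube. By (T1) and (2), either $\operatorname{Hom}(E,M)=0$ or $\operatorname{Ext}^1(E,M)=0$. The bound (4) is then attained at $N=0$ or $N=M$ respectively, so $\varepsilon(R,M)=0$.

Now let $M$ be in the tube. A submodule $N\subseteq M$ has no preinjective summand, so $\langle A,N\rangle\le0$ by (T3). Hence
$$\langle E,N\rangle\le\langle B,N\rangle\le\hom(B,M).$$
Both inequalities are equalities when $N$ is the trace of $B$ in $M$, because this trace is regular and $B$ is rigid. Lemma 3(b) therefore gives
$$\varepsilon(R,M)=\hom(A,M).$$

The image of a nonzero map $A\to M$ is a regular submodule of $M$ with regular top $L_p$. Such a submodule exists exactly when $L_p$ is a factor of $M$, that is, when $M\notin\mathcal W_R$. So $\varepsilon(R,M)=0$ for $M\in\mathcal W_R$.

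Let $M\notin\mathcal W_R$. Since $M$ has quasi-length less than $p$, this submodule is unique, and it has the form $U=[a,p]$ with $2\le a\le p$. It is a quotient of $A$, and all surjections $A\to U$ have the same kernel. So $\operatorname{Hom}(A,M)\cong\operatorname{End}(U)=k$. Finally, $U$ is also a quotient of $R'$, so $\operatorname{ext}(M,R)=\hom(R',M)\ge1$. ∎

**Proof of Theorem A.** Fix $i$ and put $R=\tau T_i$. For every $j$ we have $\operatorname{ext}_{\mathcal C}(R,\tau T_j)=0$, and hence $\varepsilon(R,\tau T_j)=0$ by Lemma 4. By (3),
$$v_R(y_i)=1,\qquad v_R(y_j)=0\quad(j\ne i).$$
By Lemma 1, the lowest exponent of $y_i$ in the Laurent expansion of $x_X$ is $v_R(x_X)$. Since $X\not\cong R$ and $\tau=[1]$ in $\mathcal C$, equation (3) gives
$$d_i=-v_R(x_X)=\dim\operatorname{Hom}_{\mathcal C}(T_i,X)-\varepsilon(\tau T_i,X).$$
The translation $\tau$ preserves each tube and all quasi-lengths. So Lemma 4 shows that this is the value stated in the theorem, and also that it is nonnegative. Thus $f=x_X\prod_iy_i^{d_i}$ is a polynomial divisible by no $y_i$, and $f/\prod_i y_i^{d_i}$ is the reduced form of $x_X$. ∎

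**Example.** Take the quiver of [BM, §6], with arrows $1\to2\to3\to4$ and $1\to4$. Its tube of rank $3$ contains $X=S_3$ and a module $R$ of quasi-length $2$ with dimension vector $(1,1,0,1)$. Here $\operatorname{ext}_{\mathcal C}(R,X)=2$. On the other hand $x_X=(x_2+x_4)/x_3$, so $v_R(x_X)=-1$. In every cluster containing $x_R$, this variable therefore occurs to the first power in the denominator of $x_X$.

## 6. A by-product for all acyclic quivers

Buan, Marsh and Reiten [BMR] say that a non-initial cluster variable $x_X$ has a *$T$-denominator* if
$$x_X=f\Big/\prod_i y_i^{\dim\operatorname{Hom}_{\mathcal C}(T_i,X)},$$
where the polynomial $f$ is positive at each point $(1,\dots,1,0,1,\dots,1)$. They proved that if this holds for all such $X$, then $\operatorname{End}_{\mathcal C}(T_i)=k$ for all $i$. They conjectured the converse for arbitrary acyclic $Q$.

Lemmas 1–3 prove this conjecture. I claim no priority for the statement, since it should also follow from [F3, Theorem A].

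**Corollary B.** *Let $Q$ be any finite acyclic quiver. If $\operatorname{End}_{\mathcal C}(T_i)=k$ for all $i$, then every non-initial cluster variable has a $T$-denominator.*

*Proof.* Put $R=\tau T_i$, so that $\operatorname{End}_{\mathcal C}(R)=k$. If $R$ is a non-injective module, then by the definition of $\mathcal C$ as an orbit category, $\operatorname{End}_{\mathcal C}(R)$ contains $\operatorname{End}_{kQ}(R)\oplus\operatorname{Ext}^1_{kQ}(R,\tau^{-1}R)$. So the second summand vanishes. In every case, Lemma 3 now gives $\varepsilon(R,X)=0$ for all exceptional $X$. As in the proof of Theorem A, Lemma 1 and (3) give $d_i=\dim\operatorname{Hom}_{\mathcal C}(T_i,X)$.

It remains to check the condition on $f$. The exchange relations are subtraction-free, so $f=g/h$ for nonzero polynomials $g,h$ in the $y_j$ with nonnegative coefficients. Since $y_i$ does not divide $f$, the polynomial $f|_{y_i=0}$ is the ratio of the coefficients of the lowest powers of $y_i$ in $g$ and $h$. It is therefore positive at $(1,\dots,1)$. ∎
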